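# Distributive refinements of weak order intervals: a classification in type A and extensions to other Coxeter groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank, with length $\ell$ and right weak order $\le$. Put $I(w)=[e,w]$. Every weak order interval is a translate of some $I(w)$, and the translation preserves Bruhat covers, so we consider only these intervals.

A **middle order** on $I(w)$ is a partial order that contains the weak order, is contained in the Bruhat order, and is a distributive lattice. Its rank function is automatically $\ell$ (§2).

### Previous results

- Denoncourt [D, Theorem 3.4] proved that the Lehmer codes of a weak order interval in $S_n$ form a distributive lattice with the same rank function. He gave an interval in type $D_4$ that has no such refinement.
- Bouvel, Ferrari and Tenner [BFT] studied the code order on all of $S_n$, which lies between the weak and Bruhat orders. Thus Denoncourt's theorem supplies one middle order on each interval of $S_n$.
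- Schwob [S] classified the middle orders on the whole group $S_n$: they correspond to binary trees with $n$ leaves. His proof uses a SAT solver for $S_5$. He also constructed middle orders on parabolic quotients of $S_n$ and on some other finite Coxeter groups.
- Armstrong [A] defined join-distributive "sorting" lattices on lower *Bruhat* intervals of any Coxeter group. Armstrong and Hersh [AH] determined the union and the intersection of their restrictions to $I(w)$.

### New results

We first determine **all** middle orders on **every** weak order interval of $S_n$.

Write permutations as words. For $w\in S_n$, put $a\prec b$ if $a<b$ and $a$ is left of $b$ in $w$. Write $a\parallel b$ if $a$ and $b$ are incomparable. Then $I(w)$ is the set of linear extensions of $\prec$ [BW].

A **triple** is a three-element antichain, that is, a 321-pattern of $w$. A **signing** gives each triple a sign $\pm$. It is **coherent** if the following conditions hold.

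- **(C1)** Triples $\{a,b,x\}$ and $\{a,b,y\}$ with $x\prec y$ have the same sign.
- **(C2)** For each antichain $a<b<c<d$, the signs of $(abc,abd,acd,bcd)$ form one of the patterns
$$({+}{+}{+}{+}),\quad({-}{+}{+}{+}),\quad({+}{+}{-}{-}),\quad({-}{-}{-}{+}),\quad({-}{-}{-}{-}).$$

The **outlier** of a triple is its largest letter if the sign is $+$, and its smallest letter if the sign is $-$. A **move** replaces a factor $aXb$ of a word in $I(w)$ by $bXa$, subject to two conditions:

- $a<b$ and $a\parallel b$;
- for every letter $x$ of $X$, the set $\{a,b,x\}$ is a triple with outlier $x$.

This rule extends Schwob's description of covers for the whole group.

**Theorem A.** *For every $w\in S_n$, the middle orders on $I(w)$ are in bijection with the coherent signings. The covers of the order attached to a signing are its moves.*

The two constant signings are always coherent, which recovers the existence of Denoncourt's refinement. Taking $w=w_0$ gives a computer-free proof of Schwob's classification. If $w$ avoids 4321, there are exactly $2^k$ middle orders, where $k$ is the number of classes of triples under the equivalence generated by (C1).

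Next we extend Denoncourt's theorem beyond $S_n$. Call $W$ **refinable** if every $I(w)$ has a middle order.

**Theorem B.**

1. *The affine symmetric groups are refinable. So is every Coxeter group with $3\le m(s,t)\le\infty$ for all $s\ne t$.*
2. *A simply-laced Coxeter group is refinable if and only if every component of its diagram is a path, a cycle or a complete graph.*
3. *The group $B_n$ is not refinable for $n\ge6$. Hence the only refinable irreducible finite groups of rank at least 6 are the symmetric groups.*

Finally, a weaker form of distributivity survives in every type. An *antimatroid* is a finite family of finite sets that contains $\emptyset$, is closed under unions, and in which every nonempty member has an element whose removal leaves a member. Ordered by inclusion, antimatroids are exactly the finite *join-distributive* lattices [E].

**Theorem C.** *Every weak order interval in every Coxeter group has a join-distributive refinement with the same rank function that is contained in the Bruhat order. For any reduced word of $w$, the restriction of Armstrong's sorting order to $I(w)$ is such a refinement.*

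We do not decide refinability for $B_3,B_4,B_5,F_4,H_3,H_4$. The negative parts of Theorem B concern middle orders, and do not exclude refinements that use non-Bruhat relations. Standard facts about Coxeter groups can be found in [BB2].

## 2. Labels, faces and hexagons

Fix a middle order on $I(w)$. Length increases strictly along it, so weak covers remain covers. A finite distributive lattice is graded, so the rank function is $\ell$, and every cover is a Bruhat cover. A cover that is not a weak cover is called a **chord**.

**Labels.** By Birkhoff's theorem we identify each element with the set of join-irreducibles below it. Each cover adds one join-irreducible, its **label**. We use these standard facts:

- Labels along a saturated chain are distinct, and their set depends only on the endpoints.
- Opposite sides of a square of covers have the same label.
- Three upper covers, or three lower covers, of one element generate a Boolean cube of covers.

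**Duality.** The map $v\mapsto w^{-1}v$ from $I(w)$ to $I(w^{-1})$ reverses weak covers and Bruhat covers. It therefore carries the dual of a middle order to a middle order.

**Faces.** A **face** is a nonempty intersection $I(w)\cap uW_J$, where $J\subseteq S$ and $u$ is minimal in its coset. It equals $uI(z)$, where $z$ is the largest prefix of $u^{-1}w$ in $W_J$. Taking minimal coset representatives preserves the Bruhat order. So the face is the whole interval from $u$ to $uz$ in the middle order, and it inherits a middle order.

**Hexagons.** A **hexagon** is a full coset of type $A_2$ in $I(w)$. Its two atoms have exactly one common upper cover, so it has exactly one chord.

In $S_n$, a hexagon permutes a triple $a<b<c$ in three consecutive positions. Give it the sign $+$ if its chord is $acb\to bca$, and the sign $-$ if its chord is $bac\to cab$. Let $o$ be the corresponding outlier and $p,q$ the other two letters. Brackets will denote the weak edge that exchanges the enclosed letters. The chord cuts the hexagon into two squares, so its six weak edges carry three distinct labels, in the pairs
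$$[pq]o\sim o[pq],\qquad [po]q\sim[qo]p,\qquad p[qo]\sim q[po].\tag{1}$$
In particular, the labels determine the sign. In a full coset of type $A_2\times A_1$ (a **prism**), the squares identify the labels of the two hexagons, so these hexagons have the same sign.

**Lemma 1.** *Suppose $m(s,t)\ge3$ for all $s\neq t$. If $a,b,c\in S$ are distinct, then $b$ and $ac$ have no common upper bound in the weak order.*

*Proof.* Take a common upper bound $y$ of minimal length, over all choices of $a,b,c$. Since $y\ge a,b$, the group $W_{\{a,b\}}$ is finite and $y\ge w_0(a,b)\ge aba$. Then $ay$ is a shorter common upper bound of $c$ and $ba$. ∎

Suppose $t\notin J$ commutes with no generator in $J$, and let $x,y\in W_J$. No braid move can involve the first letter of a reduced word $t\cdot y$. So $t$ is the only left descent of $ty$, and $\ell(xty)=\ell(x)+1+\ell(y)$.

Now let $W_J$ be finite, $x=w_0(J)$, and $r\in J$ with $m(r,t)=3$. Then $I(xtx)$ contains the hexagon $xW_{\{r,t\}}$, with bottom $xr$ and top $xtr$. Its chord either starts at $x$ or ends at $xt$.

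**Lemma 2.** *Let $m(r,t)=m(s,t)=3$ and $m(r,s)\in\{2,3\}$. Put $x=w_0(r,s)$ and $z=xtx$. In any middle order on $I(z)$, one of the chords of $xW_{\{r,t\}}$ and $xW_{\{s,t\}}$ starts at $x$, and the other ends at $xt$.*

*Proof.* The element $z$ is an involution. Duality exchanges $x$ and $xt$ and preserves both hexagons. So it suffices to rule out both chords ending at $xt$.

In that case $xt$ has three lower covers, and their cube contains three elements of length $\ell(x)-1$. But $I(z)$ has only two such elements. If $m(r,s)=2$, then $z=4231\in S_4$ and they are $r,s$. If $m(r,s)=3$, they are $rs,sr$, because $z\ge r,s$ and Lemma 1 excludes $rt,st,tr,ts$. ∎

## 3. From middle orders to coherent signings

Given a signing, call $\{i,i+1\}$ a **cherry** if $i\parallel i+1$ and neither letter is the outlier of a triple containing both. Inspection of the five patterns shows that (C2) implies:

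> $(*)$ If $\{i,i+1\}$ is a cherry and $\{i,x,y\}$, $\{i+1,x,y\}$ are triples, then they have the same sign.

**Lemma 3.** *For $z\in\{4231,3421,4312\}$, the two hexagons of $I(z)$ have the same sign in every middle order.*

*Proof.* For $4231$, this is Lemma 2 with $x=2143$ and $xt=2413$.

The ranks of $I(3421)$ are
$$1234\mid 2134,\,1324\mid 2314,\,3124,\,1342\mid 2341,\,3214,\,3142\mid 3241,\,3412\mid 3421.$$
We must show that $1324\to2314$ is a chord if and only if $3142\to3241$ is.

If the first is a chord, then $1324$ has three upper covers. The top of their cube covers all three elements of rank 3. Since $3412$ is not a Bruhat cover of $2341$, this top is $3241$, which gives the second chord.

If the second is a chord, then $3241$ has three lower covers. The bottom of their cube is covered by all three elements of rank 2. Since $1342$ is not a Bruhat cover of $2134$, this bottom is $1324$, which gives the first chord.

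The case $4312$ follows by reverse-complement symmetry, which negates all signs. ∎

**Lemma 4.** *In a middle order on $S_4$, the sign of a hexagon depends only on its triple, and the signs satisfy (C2).*

*Proof.* Each triple $T$, with remaining letter $d$, has a *front* hexagon $T|d$ and a *back* hexagon $d|T$.

Let $F_{ab}$ be the label for exchanging $a,b$ in the first two positions, and $G_{ab}$ the label for exchanging them in the last two. The commutation squares show that these are well defined. Let $M_{xy}$ label the edge $x[\cdot\,\cdot]y$. If $T=\{p,q,o\}$ and the hexagon has outlier $o$, then (1) reads
$$\begin{aligned}
T|d:&\quad F_{pq}=M_{od},\quad F_{po}=F_{qo}\ne F_{pq},\quad M_{pd}=M_{qd}\ne M_{od};\\
d|T:&\quad G_{pq}=M_{do},\quad G_{po}=G_{qo}\ne G_{pq},\quad M_{dp}=M_{dq}\ne M_{do}.
\end{aligned}$$

*Step 1: the front signs satisfy (C2).* Consider the signs of $124$ and $134$.

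- If they are $(+,+)$, then $F_{24}=F_{14}=F_{34}$, so $234$ has sign $+$.
- If they are $(-,-)$, then $F_{12}=F_{14}=F_{13}$, so $123$ has sign $-$.
- If they are $(+,-)$, then $F_{12}\ne F_{14}=F_{13}$ and $F_{34}\ne F_{14}=F_{24}$. The pattern is $({+}{+}{-}{-})$.
- If they are $(-,+)$, then $F_{12}=F_{34}$. This is impossible, since $1234\to2134$ and $3421\to4321$ lie on one chain.

The same argument with $G$, using the edges $1234\to1243$ and $4312\to4321$, shows that the back signs satisfy (C2).

*Step 2: the two patterns have a common cherry.* If both are $({+}{+}{-}{-})$, take $\{1,2\}$. Otherwise, by the symmetry of the displayed relations, assume that the front pattern is one of the other four.

Each of those has a letter $o$ that is the outlier of all three triples containing it. Let the remaining triple be $\{p,q,r\}$, with outlier $r$. Then $\{p,q\}$ is a front cherry. The front relations give
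$$M_{op}=F_{qr}=F_{pr}=M_{oq}.$$
So the back hexagon $o|\{p,q,r\}$ has outlier $r$. Consequently $G_{pq}=M_{or}=F_{pq}=M_{ro}$, and the back hexagon $r|\{p,q,o\}$ has outlier $o$. Thus $\{p,q\}$ is also a back cherry.

*Step 3: the two patterns agree.* Let $\{i,i+1\}$ be the common cherry and $x,y$ the other letters. Then
$$F_{i,i+1}=M_{xy}=M_{yx}=G_{i,i+1},$$
so all weak edges exchanging $i$ and $i+1$ have the same label. Every maximal weak chain uses exactly one such edge. Hence the elements without this label are exactly those with $i$ left of $i+1$.

These elements therefore form a lower interval of the lattice, and it is one of the three sets in Lemma 3. So the front hexagon on $\{i,x,y\}$ and the back hexagon on $\{i+1,x,y\}$ have the same sign. Applying $(*)$ to each pattern finishes the proof. ∎

**Proposition 5.** *For $w\in S_n$, the hexagon signs of a middle order on $I(w)$ define a coherent signing, and this signing determines the order.*

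*Proof.* The hexagons on a triple $T$ correspond to the linear extensions of the poset obtained by contracting $T$ to a point. These extensions exist and are connected by adjacent transpositions. A transposition of two other letters takes place in a prism. A transposition of $T$ with another letter takes place in a face that is a full copy of $S_4$. By Lemma 4, the sign therefore depends only on $T$.

A four-element antichain is consecutive in some linear extension, so Lemma 4 also gives (C2).

For (C1), every element between $x$ and $y$ in $\prec$ is incomparable to $a$ and $b$. So we may assume that $y$ covers $x$. Then $\{a,b,x,y\}$ is convex, hence consecutive in some linear extension. The corresponding face is $I(z)$ for some $z\in S_4$ with exactly one non-inversion, and Lemma 3 applies.

Finally, by (1), the signs determine how the labels of a maximal weak chain are permuted under each braid move. All reduced words of $w$ are connected by braid moves. So the signs determine the labels of all weak edges, up to renaming. This determines the label set of each element, and hence the order. ∎

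## 4. From coherent signings to middle orders

Fix a coherent signing for $w\ne e$.

**Lemma 6.** *There is a cherry.*

*Proof.* Let $D=\{i:i\parallel i+1\}$, which is nonempty. Call $i\in D$ *left-bad* if some triple $x<i<i+1$ has sign $+$. Call it *right-bad* if some triple $i<i+1<y$ has sign $-$. We need an element that is neither.

The least element of $D$ is not left-bad, because the letters up to it form a chain. Similarly, the greatest is not right-bad. Let $i$ be the greatest element of $D$ that is not left-bad, and suppose it is right-bad. Then the next element $j$ of $D$ exists and is left-bad. Choose a triple $i<i+1<y$ of sign $-$ and a triple $x<j<j+1$ of sign $+$.

The letters $i+1,\dots,j$ form a chain, so $x\le i$ and $y\ge j+1$. In $w$, the letter $y$ is left of this chain and $x$ is right of it. Thus $\{x,i+1,y\}$ and $\{x,j,y\}$ are triples, and by (C1) they have the same sign.

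The first has sign $-$. This is immediate if $x=i$, and follows from (C1) if $x\prec i$. Otherwise $\{x,i,i+1,y\}$ is an antichain, and in (C2) a fourth sign $-$ forces a third sign $-$.

The second has sign $+$. This is immediate if $y=j+1$, and follows from (C1) if $j+1\prec y$. Otherwise $\{x,j,j+1,y\}$ is an antichain, and in (C2) a first sign $+$ forces a second sign $+$. This is a contradiction. ∎

**Proposition 7.** *The moves are the covers of a middle order on $I(w)$.*

*Proof.* A move reverses only incomparable pairs, so it stays in $I(w)$. It is a Bruhat cover, since no letter of $X$ has value between $a$ and $b$. Every weak cover is a move, with $X$ empty. It remains to prove that the moves generate a distributive lattice. We use induction on $\ell(w)$, the case $w=e$ being trivial.

Let $\{i,i+1\}$ be a cherry, and let $\sigma$ exchange these two letters. Since $i+1$ is left of $i$ in $w$,
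$$x\prec i+1\Rightarrow x\prec i,\qquad i\prec y\Rightarrow i+1\prec y.\tag{2}$$
Write $I(w)=K\sqcup U$, where $i$ is left of $i+1$ in $K$ and right of it in $U$. Then $U=\sigma I(\sigma w)$.

The poset of $\sigma w$ is obtained by adding the relation $i+1\prec i$ and applying $\sigma$. Its triples are the sets $\sigma T$, where $T$ is a triple of $w$ not containing both $i$ and $i+1$. Give $\sigma T$ the sign of $T$.

The map $\sigma$ is increasing on any set not containing both letters. So this signing inherits (C2), and it inherits (C1) for the old relations. For the new relation, (C1) is $(*)$.

By the cherry property, a triple $\{a,b,x\}$ occurring in a move contains both $i$ and $i+1$ only if $\{a,b\}=\{i,i+1\}$. Hence moves within $U$ correspond to moves in $I(\sigma w)$. By induction, they make $U$ a distributive lattice. We now prove four claims.

*(i) The moves between $K$ and $U$ are exactly $v\to\sigma v$ for $v\in K$.*

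By the preceding observation, no other move changes the relative order of $i$ and $i+1$. Conversely, if $v\in K$, then (2) shows that each letter between $i$ and $i+1$ is incomparable to both. It is the outlier of the resulting triple by the cherry property.

*(ii) For $u,v\in K$, $u\to v$ is a move if and only if $\sigma u\to\sigma v$ is.*

All four words are linear extensions. If two linear extensions differ by exchanging two letters, then those letters are incomparable, and every letter between them is incomparable to both. So if one pair is a move, the images under $\sigma$ of its triples are again triples. By $(*)$, they have corresponding outliers.

*(iii) The set $\sigma K$ is down-closed in $U$.*

A word of $U$ lies in $\sigma K$ exactly when all letters between $i+1$ and $i$ are incomparable to both. Suppose a move $aXb\to bXa$ takes $u\in U\setminus\sigma K$ to $v\in\sigma K$.

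In $u$, some letter $y$ between $i+1$ and $i$ satisfies $i+1\prec y$ or $y\prec i$. By reverse-complement symmetry, assume $i+1\prec y$. In $v$, the letter $y$ must then be right of $i$. So the move reverses the pair $(y,i)$. Since $y>i$, there are two cases.

- Suppose $a=y$ and $i\in X$. Then $\{i,y,b\}$ has outlier $i$, so its sign is $-$. In $v$, the letter $b$ lies between $i+1$ and $i$. Hence $\{i,i+1,b\}$ is a triple, and its sign is $+$ by the cherry property. This contradicts (C1).
- Suppose $b=i$ and $y\in X$. Then $\{a,i,y\}$ has outlier $y$, so its sign is $+$. Since $v\in U$, the letter $i+1$ is left of the whole factor, so $a\parallel i+1$. Hence $\{a,i,i+1\}$ is a triple, and its sign is $-$ by the cherry property. This also contradicts (C1).

*(iv) The set $\sigma K$ has a greatest element.*

By (i), $K=I(w)\cap I(\sigma w)=I(w\wedge\sigma w)$, where the meet is taken in the weak order. Every element of $K$ reaches $w\wedge\sigma w$ by weak covers within $K$. Now apply (ii).

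By (i)–(iii), the order generated by the moves is isomorphic to the subposet
$$(\{0\}\times\sigma K)\cup(\{1\}\times U)$$
of $\{0<1\}\times U$. By (iii) and (iv), $\sigma K$ is a principal ideal of $U$. So this subposet is a sublattice, and it is distributive. ∎

The hexagon signs of this order are the given signs. Propositions 5 and 7 therefore prove **Theorem A**.

**The case $w=w_0$.** Here (C1) is vacuous. A planar binary tree with leaves $1,\dots,n$ is determined by its rooted triples: for each three leaves, record as outlier the one that branches off nearest the root. The patterns in (C2) are those of the five trees with four leaves, so every tree gives a coherent signing.

Conversely, given a coherent signing, choose a cherry $\{i,i+1\}$ and delete $i+1$. Obtain a tree by induction, and split its leaf $i$ in two. By $(*)$, the resulting tree gives the signing. This recovers Schwob's classification.

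## 5. Proof of Theorem B(1)

### Affine symmetric groups

The lattice argument here adapts Denoncourt's inequalities. We use the left weak order, which is equivalent to the right weak order under inversion.

The group $\widetilde S_n$ consists of the bijections $v:\mathbb Z\to\mathbb Z$ with $v(i+n)=v(i)+n$ and $\sum_{i=1}^n(v(i)-i)=0$. Put
$$\operatorname{Inv}(v)=\{(i,j):i<j,\ v(i)>v(j)\},\qquad c_i(v)=\#\{j:(i,j)\in\operatorname{Inv}(v)\}.$$
We use these facts from [BB1]:

- The left weak order $\le_L$ is inclusion of inversion sets.
- The map $c$ is a bijection onto the $n$-periodic sequences of nonnegative integers that have a zero entry.
- $\ell(v)=c_1(v)+\dots+c_n(v)$.

For $i<j$, let $c_{ij}(v)=\#\{k:i<k<j,\ v(k)<v(i)\}$. The difference $c_i(v)-c_{ij}(v)$ counts the $k\ge j$ with $v(k)<v(i)$. Hence
$$v(i)<v(j)\iff c_i(v)\le c_j(v)+c_{ij}(v).\tag{3}$$

We claim that the codes of the elements $v\le_Lw$ are exactly the $n$-periodic integer solutions of
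$$0\le x_i\le c_i(w),\qquad x_i\le x_j+c_{ij}(w)\quad\text{whenever } i<j\text{ and }w(i)<w(j).\tag{4}$$
These inequalities are necessary, by (3) and inclusion of inversion sets.

Conversely, a solution has a zero entry because $c(w)$ does, so it equals some $c(v)$. Suppose there is a pair $(i,j)\in\operatorname{Inv}(v)\setminus\operatorname{Inv}(w)$, and choose it with $j-i$ minimal. By (3) and (4), $c_{ij}(v)<c_{ij}(w)$. So some $k$ with $i<k<j$ has $w(k)<w(i)$ and $v(k)>v(i)$. Then $(k,j)$ is a shorter such pair, a contradiction. This proves the claim.

The solutions of (4) are closed under coordinatewise minimum and maximum. They therefore form a distributive lattice refining the weak order. Weak covers raise the coordinate sum by one, so the rank function is $\ell$. Thus any cover $v\to v'$ adds 1 to the coordinates in a single residue class, say that of $i$. We must show that it is a Bruhat cover.

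Choose $j>i$ with $v(j)>v(i)$ and $v(j)$ as small as possible. Then $v(j)\le v(i)+n$, and all values strictly between $v(i)$ and $v(j)$ occur left of position $i$.

If $v(j)=v(i)+n$, the positions of these values represent all other residue classes, and they have positive code entries. Then $c(v')$ has no zero, which is impossible. So $v(j)<v(i)+n$, and $j\not\equiv i\pmod n$.

Exchanging the entries in positions $i$ and $j$ raises $c_i$ by one and changes no other $c_k$. The intermediate values are congruent to neither $v(i)$ nor $v(j)$, so the translates of this exchange by multiples of $n$ never move them. The same calculation therefore applies to each translate in turn. Their product is a reflection $t$ with $c(vt)=c(v')$. Hence $v'=vt$ is a Bruhat cover of $v$. ∎

### Groups with all $m(s,t)\ge3$

By Lemma 1, each element of $I(w)$ has at most two lower and two upper weak covers in $I(w)$. Indeed, a common upper bound of three generators $a,b,c$ would also lie above $ac$.

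A **polygon** is a full coset of a finite rank-two standard parabolic subgroup contained in $I(w)$. Two distinct polygons share at most one weak edge and its endpoints. In a polygon of height $m$, for $1\le k\le m-2$, call the pair of edges from height $k$ to height $k+1$ a **slot**.

Suppose the edge $x\to xa$ belongs to a slot of a polygon of type $\{a,c\}$. Then $xc<x$ and $xa<xac\le w$. So both $x^{-1}w$ and $(xa)^{-1}$ lie above $ac$. Lemma 1 gives:

> $(**)$ The edge $x\to xa$ is the only weak edge of $I(w)$ leaving $x$, and the only one entering $xa$.

Since $c$ is a right descent of $x$, the edge belongs to at most two slots.

Form an auxiliary multigraph whose vertices are the weak edges and whose edges are the slots. Its degrees are at most two. Orient it so that every indegree and outdegree is at most one. For each slot directed from $x\to x'$ to $y\to y'$, add the arrow $x\to y'$ to the weak Hasse diagram. This arrow is a Bruhat cover within the polygon. Call the resulting graded digraph $\Gamma$. By $(**)$, all its indegrees and outdegrees are at most two.

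If two distinct elements have a common lower neighbour in $\Gamma$, then all three lie in one polygon. For two weak edges this is the usual dihedral join property, and for an added arrow it follows from $(**)$. The same holds for a common upper neighbour.

Two distinct elements of equal length lie in at most one polygon. Within it they have exactly one common lower neighbour and exactly one common upper neighbour. Therefore *two distinct elements have a common lower neighbour if and only if they have a common upper neighbour, and each is then unique.*

We now draw $\Gamma$ in $\mathbb Z^2$ by induction on length. Suppose the elements of length $k$ are $x_1,\dots,x_p$, placed consecutively on the $k$th antidiagonal, and exactly the consecutive pairs have a common lower neighbour.

Let $y_j$ be the common upper neighbour of $x_j$ and $x_{j+1}$. These elements are distinct, by the degree bound. Any other element of length $k+1$ has a single lower neighbour. By the degree bound, there is room for at most one such element $y_0$ above $x_1$, one such element $y_p$ above $x_p$, and no others. Place the $y_j$ consecutively on the next antidiagonal so that the arrows are the unit steps. The induction hypothesis is preserved.

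Thus $\Gamma$ is the directed grid graph on the points between two monotone lattice paths with common endpoints. Such a region is closed under coordinatewise minimum and maximum, and its covers are its unit steps. So $\Gamma$ is the Hasse diagram of a middle order. ∎

## 6. Proof of Theorem B(2) and B(3)

### Simply-laced groups

Paths are covered by Theorem A, and cycles and complete graphs by Theorem B(1). Products of middle orders are middle orders. This proves sufficiency.

Now take a component that is not a path, a cycle or a complete graph. It has a vertex of degree at least three. Suppose every such vertex had pairwise adjacent neighbours. Then the closed neighbourhood of one of them would be a clique of size at least four with no edge leaving it, and the component would be complete.

So some vertex $t$ has a set $J$ of three neighbours that do not form a triangle. The group $W_J$ is finite, of type $A_1^3$, $A_2\times A_1$ or $A_3$. Put $x=w_0(J)$ and $w=xtx$, and suppose that $I(w)$ has a middle order.

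For each $r\in J$, the chord of $xW_{\{r,t\}}$ starts at $x$ or ends at $xt$. Two of the three chords, say those for $r$ and $s$, are of the same kind.

Write $x=ux_0=x_0u^{-1}$, where $x_0=w_0(r,s)$. Then $u$ is minimal in $uW_{\{r,s,t\}}$, and $u^{-1}w=(x_0tx_0)u^{-1}$. So the face in this coset is $uI(x_0tx_0)$, and it contradicts Lemma 2. ∎

### Type B

Write signed permutations as windows $v_1\cdots v_n$, with $\bar a=-a$. On the right, $s_0$ negates the first entry, and $s_i$ exchanges positions $i$ and $i+1$. A hexagon permutes three consecutive entries, and it is signed as in §2.

**Lemma 8.** *Let $\eta=1\bar2\bar3\in B_3$. In any middle order on $I(\eta)$, the hexagons on $\{1,2,3\}$ and $\{\bar3,\bar2,1\}$ have opposite signs.*

*Proof.* The interval consists of the windows containing $+1$. Duality negates the letters 2 and 3. It exchanges the two hexagons and negates their signs. So it suffices to rule out both signs being $+$.

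Assume they are. Let $x$ and $y$ label $123\to213$ and $123\to132$; these are the only atoms. Using (1) and the squares generated by $s_0,s_2$, we find:

- $x$ labels $312\to321$, hence also $\bar312\to\bar321$.
- $y$ labels $213\to231$, hence also $\bar213\to\bar231$.
- The edges $\bar3\bar21\to\bar31\bar2$ and $\bar2\bar31\to\bar21\bar3$ have a common label $q$. Hence $q$ also labels $3\bar21\to31\bar2$ and $2\bar31\to21\bar3$.

The elements of rank two are $231$, $312$ and $\bar213$. The first two contain $y$. The last has label set $\{x,p\}$ for some $p\ne y$, so it is itself the join-irreducible $p$.

In the hexagon on $\{\bar2,1,3\}$, the chain $\bar213\to\bar231\to3\bar21\to31\bar2$ has labels $(y,h,q)$ for some $h$. In particular, $q\notin\{x,p,y\}$. By (1), the other chain has labels $(q,y,h)$ or $(h,q,y)$.

In either case some element contains $q$ but not $y$, so the join-irreducible $q$ is not above $y$. It has rank at least two, and so it lies above $\bar213$. Thus $x,p,q$ form an increasing chain of join-irreducibles.

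The element $\bar312$ does not contain $x$, so it contains none of $x,p,q$. On the other hand, $21\bar3$ covers both $2\bar31$ and $12\bar3$, and the first of these covers has label $q$. So $12\bar3$ contains $q$, hence all of $x,p,q$. But $\bar312\to1\bar32\to12\bar3$ adds only two labels, a contradiction. ∎

The weak order on $B_n$ is inclusion of the inversions of the full words $\bar v_n\cdots\bar v_1v_1\cdots v_n$. Take
$$w=1\,6\,\bar3\,4\,\bar5\,2\in B_6,\qquad\text{with full word}\quad \bar2\,5\,\bar4\,3\,\bar6\,\bar1\;1\,6\,\bar3\,4\,\bar5\,2.$$
Define $\prec$ from this full word. Then $I(w)$ consists of the centrally symmetric linear extensions of $\prec$. Suppose it has a middle order, and consider three faces.

**The type $A_5$ face through $e$.** Its letters $1,\dots,6$ occur in the full word in the order $531642$. Since $1\prec2$, $3\prec4$ and $5\prec6$, Proposition 5 gives a single sign to all its hexagons on
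$$\{1,3,5\},\quad\{2,3,5\},\quad\{2,4,5\},\quad\{2,4,6\}.$$

**The type $A_5$ face through $w$.** Since $\bar5\prec2$, $\bar3\prec4$ and $1\prec6$, Proposition 5 gives a single sign to all its hexagons on
$$\{2,4,6\},\quad\{\bar5,4,6\},\quad\{\bar5,\bar3,6\},\quad\{\bar5,\bar3,1\}.$$

**The face through $u=135\,246$ with generators $s_0,s_1,s_2,s_4,s_5$.** This face is $I(\eta)\times S_3$. It contains $u$, which lies in the first face, and $u'=\bar5\bar31\,246$, which lies in the second. Its hexagons in the last three positions are connected by prisms, so they all have the same sign.

It follows that the hexagons in the first three positions of $u$ and $u'$ have the same sign. This contradicts Lemma 8, applied to the type $B_3$ face through $u$. So $B_6$ is not refinable, and neither is any $B_n$ with $n\ge6$, since it contains $B_6$ as a standard parabolic subgroup. Types $D$ and $E$ are excluded by part (2). ∎

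## 7. Proof of Theorem C

For a fixed generator $s$, let $v'$ denote the shorter of $v$ and $sv$. The next lemma is a known monotonicity property of 0-Hecke operators (compare [HST]). We include a proof valid in every Coxeter group.

**Lemma 9.** *If $s\le z$ and $v\le z$, then $v'\le sz$.*

*Proof.* This is immediate if $s\le v$, so assume $s\not\le v$. The weak order is inclusion of the root sets $N(v)=\{\beta>0:v^{-1}\beta<0\}$. The simple root $\alpha$ of $s$ lies in $N(z)\setminus N(v)$.

Let $\beta\in N(v)$, and write the positive root $s\beta$ as $\beta+c\alpha$. If $c\ge0$, then $z^{-1}s\beta<0$, because $\alpha,\beta\in N(z)$. If $c<0$, then $v^{-1}s\beta<0$, so $s\beta\in N(v)\subseteq N(z)$. In both cases $\beta\in N(sz)$. ∎

Fix a reduced word $s_1\cdots s_N$ for $w$. Armstrong's sorting algorithm starts from $v$. At step $k=1,\dots,N$, it multiplies on the left by $s_k$ if this decreases the length. Let $A(v)$ be the set of steps at which it does so. The sorting order is inclusion of these sets.

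For $v\le w$, Lemma 9 and induction show that the algorithm ends at $e$. So $A(v)$ indexes a reduced subword for $v$. In particular, $A$ is injective and $|A(v)|=\ell(v)$.

**Claim.** *Let $u,v\le w$, and let $z$ be their weak join. Then $A(y)=A(u)\cup A(v)$ for some $y\le z$.*

We use induction on $N$, the case $N=0$ being trivial. Put $s=s_1$, and let $A'$ be the sorting map for the word $s_2\cdots s_N$ of $sw$, with indices $2,\dots,N$.

Suppose $s$ is below neither $u$ nor $v$. By Lemma 9, $u,v\le sw$, so $z\le sw$. Induction gives $y\le z$ with $A'(y)=A'(u)\cup A'(v)$. The maps $A$ and $A'$ agree on $u,v,y$, as required.

Otherwise $s\le z$, and Lemma 9 gives $u',v'\le sz\le sw$. Induction gives $y_0\le sz$ with $A'(y_0)=A'(u')\cup A'(v')$. Then $y=sy_0\le z$, and
$$A(y)=\{1\}\cup A'(y_0)=A(u)\cup A(v).$$
This proves the claim.

If $u\le v$, the claim gives $y\le v$ with $\ell(y)\ge\ell(v)$. So $y=v$ and $A(u)\subseteq A(v)$. Conversely, $A(u)\subseteq A(v)$ implies that $u$ is below $v$ in the Bruhat order, by the subword property.

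The family $\{A(v):v\le w\}$ contains $\emptyset$ and is closed under unions. Passing to a lower weak cover removes exactly one element. It is therefore an antimatroid, and its lattice is the required refinement. ∎

By Denoncourt's $D_4$ example, "join-distributive" cannot be replaced by "distributive" in Theorem C.

## References

[A] D. Armstrong, *The sorting order on a Coxeter group*, J. Combin. Theory Ser. A 116 (2009); arXiv:0712.1047.

[AH] D. Armstrong and P. Hersh, *Sorting orders, subword complexes, Bruhat order and total positivity*, arXiv:0909.2828.

[BB1] A. Björner and F. Brenti, *Affine permutations of type A*, Electron. J. Combin. 3(2) (1996), R18.

[BB2] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BW] A. Björner and M. Wachs, *Permutation statistics and linear extensions of posets*, J. Combin. Theory Ser. A 58 (1991).

[BFT] M. Bouvel, L. Ferrari and B. E. Tenner, *Between weak and Bruhat: the middle order on permutations*, Graphs Combin. 41 (2025), article 34.

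[D] H. Denoncourt, *A refinement of weak order intervals into distributive lattices*, arXiv:1102.2689.

[E] P. H. Edelman, *Meet-distributive lattices and the anti-exchange closure*, Algebra Universalis 10 (1980).

[HST] F. Hivert, A. Schilling and N. Thiéry, *The biHecke monoid of a finite Coxeter group and its representations*, Algebra Number Theory 7 (2013).

[S] L. Schwob, *Middle orders: all distributive lattices between weak and Bruhat*, arXiv:2606.12129 (2026).
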